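\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\begin{document}

\begin{center}
{\Large\bf Sharp conditions for the local convergence of geodesics\\[2mm] on the configuration model}\\[5mm]
{\small (Claude. Autonomous unpublished manuscript)}
\end{center}

\begin{abstract}\noindent
In first passage percolation on the configuration model, colour the geodesic between two uniform vertices and look at the neighbourhood of one of its ends. Dereich and Ortgiese showed that this coloured graph converges locally if the associated branching process explodes, or if the degrees satisfy a uniform $D^2\log D$ condition. We prove convergence for every supercritical network if the weights can be arbitrarily small, and for every atomless weight distribution if the limiting degree satisfies $\E[D^2/\log^\beta(D+2)]<\infty$ for some $\beta$. We show that both conditions are optimal. In particular, for i.i.d.\ power-law degrees with exponent $\tau>2$, the local limit exists if and only if $\tau\ge3$ or the weights are not bounded away from zero.
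\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

First passage percolation, which goes back to Hammersley and Welsh \cite{HW}, turns a graph into a random metric space by giving its edges i.i.d.\ positive lengths. On the configuration model, a random graph with prescribed degrees, it describes how a message or an infection travels through a network.

Much is known about the distance between two typical vertices. Under a uniform $D^2\log D$ condition on the degrees, it is logarithmic and its fluctuations converge \cite{BHH}. Related work treats shortest-path trees \cite{BGHK} and the epidemic curve \cite{BaR,BhHK}. For power-law degrees with exponent $\tau\in(2,3)$, the distance converges in law if the associated branching process explodes \cite{BHK1}. Otherwise its leading order is known \cite{AK}, and for weights bounded away from zero there is a criterion for tightness around a multiple of the graph distance \cite{BHK2}. The graph distance itself has fluctuations that are periodic in $\log\log n$ \cite{HHZ}.

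Dereich and Ortgiese \cite{DO} asked along which path a message from a uniform sender enters the neighbourhood of a uniform recipient. They coloured the geodesic and proved a local limit theorem in two regimes: that of \cite{BHH}, and the explosive one. We are not aware of a later extension. Their theorem does not cover all degree distributions of finite variance, nor any non-explosive model with infinite variance. It also leaves open whether a vanishing proportion of vertices of very high degree can change the Malthusian limit.

One might expect a local limit to exist for every supercritical network and every atomless weight distribution. We show that this is false, already for i.i.d.\ power-law degrees and weights uniform on $[1,2]$. We determine exactly the weight distributions for which all networks have a limit, and the optimal moment condition under which all weight distributions give one. The convergence proofs use no asymptotics for distances. They identify all limit points with solutions of a recursive distributional equation, in the sense of Aldous and Bandyopadhyay \cite{AB}, and then establish uniqueness for that equation.

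\subsection{Local convergence of geodesic neighbourhoods}

The definitions here are those of \cite{DO}. Throughout, $\mu$ is an atomless distribution on $(0,\infty)$, and
\[ a=\inf\operatorname{supp}\mu . \]
Edges carry i.i.d.\ weights with law $\mu$. Distances and geodesics refer to these weights, unless we speak of the graph distance. Geodesics are almost surely unique.

\begin{defi}
Let $G_n$ be a finite weighted multigraph, and let $o_n,u_n$ be independent uniform vertices. The \emph{geodesic neighbourhood} $\cG_n$ is $G_n$ rooted at $o_n$, with the geodesic from $o_n$ to $u_n$ coloured red if it exists. Write $\cG|_{\le R}$ for the restriction of a rooted graph to the vertices within graph distance $R$ of the root. We say that $\cG_n$ \emph{converges locally} to $\cG$ if, for each $R$, the law of $\cG_n|_{\le R}$ converges in total variation to that of $\cG|_{\le R}$. Graphs are identified under isomorphisms that respect root, weights and colours.
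\end{defi}

\subsection{Main results}

In the configuration model, vertex $v\in\{1,\dots,n\}$ has $d_v$ half-edges, and all $\ell_n=\sum_vd_v$ half-edges are paired uniformly. The degrees may be random. Let $D$ have a law $\cD$ on $\N_0$ with finite positive mean. A sequence $(G_n)$ of such weighted graphs is a \emph{configuration network with asymptotic degree distribution $\cD$} if, in probability, the empirical degree distribution converges to $\cD$ and $\ell_n/n\to\E D$. For i.i.d.\ degrees we add one half-edge if $\ell_n$ is odd.

Let $N+1$ be the size-biased version of $D$, and put
\[ \nu=\E N,\qquad \psi(s)=1-\E(1-s)^N . \]
We always assume that the network is \emph{supercritical}, that is, $1<\nu\le\infty$. Then $\psi$ is concave, $\psi(s)/s\uparrow\nu$ as $s\downarrow0$, and $\psi$ has exactly two fixed points in $[0,1]$, namely $0$ and some $q>0$.

Let $T^*$ be the weighted Galton--Watson tree with offspring $N$, and let $T$ be the variant whose root $o$ has $D$ children. Their survival probabilities are $q$ and $\zeta=1-\E(1-q)^D$. For a vertex $v$ we write $w_v$ for the weight of the edge to its parent and $S_v$ for its distance to the root.

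We use two standard facts; see \cite[Theorem 1 and Section 2]{BR}. First, the neighbourhoods of finitely many independent uniform vertices converge jointly to independent copies of $T$. In particular, the proportion of vertices with a given unweighted neighbourhood converges in probability. Second, in probability the largest component has $(\zeta+o(1))n$ vertices and all others have $o(n)$. Hence $o_n$ and $u_n$ are connected with probability tending to $\zeta^2$.

\medskip\noindent{\bf The limiting objects.}
A \emph{front} is a non-decreasing function $F:\R\to[0,1]$ with $F(-\infty)=0$, $F(\infty)=q$ and
\begin{equation}\label{front}
F(t)=\psi(\mu*F(t)),\qquad\text{where }\ \mu*F(t)=\int F(t-w)\,\mu(dw).
\end{equation}
Fronts are continuous, since $\mu$ is atomless. We regard $F$ as the distribution function of a variable that equals $\infty$ with probability $1-q$. By \eqref{front} and Kolmogorov's extension theorem, the vertices of $T$ (or $T^*$) can be given labels $X_v$ such that
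\[ X_v=\min\{w_c+X_c: c\text{ is a child of }v\} \]
and such that, given the weighted tree up to generation $R\ge1$, the labels in generation $R$ are i.i.d.\ with distribution function $F$. Almost surely, $X_o<\infty$ exactly when the tree is infinite.

Toss an independent coin that succeeds with probability $\zeta$. If it succeeds and $X_o<\infty$, colour red the ray from $o$ that always moves to the minimising child. We call the resulting coloured tree $\cT_F$. Its red vertex in generation $R$ minimises $S_v+X_v$, and its law does not change if $F$ is translated.

\begin{thm}\label{general}
For every supercritical configuration network, each subsequence of $(\cG_n)$ has a further subsequence that converges locally to $\cT_F$ for a random front $F$, independent of $T$ and of the coin.
\end{thm}

\noindent{\bf Convergence.} We consider two conditions.
\begin{itemize}
\item[{\bf(SW)}] \emph{Small weights}: $a=0$.
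\item[{\bf(LM)}] \emph{Logarithmic moment}: $\E[D^2/\log^\beta(D+2)]<\infty$ for some $\beta\ge0$.
\end{itemize}
Explosion implies (SW), and the Malthusian regime of \cite{DO} implies (LM). Note that (LM) concerns only the limit $\cD$ and allows infinite variance.

\begin{thm}\label{main}
Under {\rm(SW)} or {\rm(LM)} there is exactly one front $F$ up to translation. For every supercritical configuration network with asymptotic degree distribution $\cD$, the geodesic neighbourhoods converge locally to $\cT_F$. Given that there is a red ray, it has the following descriptions.
\begin{enumerate}
\item[(i)] Let $\nu<\infty$, and let $\lambda$ solve $\nu\int e^{-\lambda w}\mu(dw)=1$. There are finite variables $W(v)$, determined by the subtree of $v$ and positive exactly when it is infinite, with $W(v)=\sum_{c}e^{-\lambda w_c}W(c)$, the sum being over the children of $v$. Given $T$, the ray visits $v$ with probability $e^{-\lambda S_v}W(v)/W(o)$.
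\item[(ii)] Let $\nu=\infty$ and $a=0$. Then the ray is determined by $T$. Regard $S_v$ as the birth time of $v$. The red vertex in generation $R$ is the limit in probability, as $m\to\infty$, of the vertex in that generation whose subtree is the first to reach size $m$.
\end{enumerate}
\end{thm}

If $\E[D^2\log(D+1)]<\infty$, one can take for $W$ the martingale limit. In the explosive case, (ii) gives the ray to explosion. These are the two limits found in \cite{DO}.

\medskip\noindent{\bf Non-convergence.} The next theorem shows that (SW) is the exact condition on $\mu$ alone, and that the powers of the logarithm in (LM) cannot be replaced by any function that outgrows them all.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(a)] Let $\mu$ be any atomless distribution with $a>0$. Let the degrees be i.i.d.\ with $\p(D\ge x)\asymp x^{1-\tau}$ for some $\tau\in(2,3)$. Then $(\cG_n)$ does not converge locally.
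\item[(b)] Let $L:\N\to(0,\infty)$ satisfy $\log L(x)/\log\log x\to\infty$. There are an atomless $\mu$ and a supercritical configuration network with $D\ge 3$ and $\E[D^2/L(D)]<\infty$ for which $(\cG_n)$ does not converge locally.
\end{enumerate}
\end{thm}

Here $\asymp$ means that the ratio stays between two positive constants. Since (LM) holds with $\beta=2$ when $\tau\ge3$, power laws are classified completely.

\begin{cor}
For a supercritical network with i.i.d.\ degrees and $\p(D\ge x)\asymp x^{1-\tau}$, $\tau>2$, the geodesic neighbourhoods converge locally if and only if $\tau\ge3$ or $a=0$.
\end{cor}

We do not decide every individual pair $(\cD,\mu)$ that violates both (SW) and (LM). For the remaining pairs, Theorem \ref{general} describes the possible limit points.

Section \ref{s:general} proves Theorem \ref{general}, and Section \ref{s:conv} proves Theorem \ref{main}. The two parts of Theorem \ref{sharp} are proved in Sections \ref{s:power} and \ref{s:lac}. We abbreviate ``with probability tending to one'' by whp.

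\section{The general case}\label{s:general}

\subsection{Auxiliary lemmas for the graph}

\begin{lemma}\label{short}
For each $\eps>0$, whp no geodesic of $G_n$, or of any graph $G_n-e$ obtained by deleting one edge, has more than $\eps n$ vertices.
\end{lemma}

\begin{proof}
For large $b$, the edges of $T$ with weight at most $b$ form supercritical Galton--Watson trees. Almost surely on survival, one of these is infinite and grows exponentially. So $\#\{v:S_v\le r\}/r\to\infty$ on survival.

Choose $\eta\in(0,1)$ such that the root of $T$ has an edge lighter than $\eta$ with probability less than $\eps^2$, and put $K=7/(\eps\eta)$. Call a vertex of $G_n$ \emph{good} if all its edges weigh at least $\eta$, and either its component has at most $M$ vertices or at least $Kr$ vertices lie within distance $r$ of it. By local convergence we can fix $r\ge1$ and $M$ such that a uniform vertex is good with probability at least $1-2\eps^2$ for large $n$. With probability at least $1-4\eps$, all but $\eps n/2$ vertices are then good.

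On this event, a geodesic of $G_n-e$ with more than $\eps n>M$ vertices contains $\eps n/2$ good ones. Among these we find $\eps\eta n/(6r)$ at mutual distance more than $2r$ in $G_n-e$. Their balls of radius $r$ in $G_n-e$ are disjoint, so all but two agree with the balls in $G_n$. This gives $n\ge Kr(\eps\eta n/(6r)-2)$, which is false for large $n$. The same argument applies to $G_n$. As $\eps$ can be decreased at will, the lemma follows.
\end{proof}

Let $\gamma$ be such a geodesic, chosen independently of $o_n$ given $G_n$. Then whp $\gamma$ avoids $\cG_n|_{\le R}$. Indeed, for every $m$, the probability that it does not is at most
\[ \p(\cG_n|_{\le 2R}\text{ has more than }m\text{ vertices})+m\,\E[\#\gamma]/n . \]
Likewise, whp $\gamma$ avoids the edge of an independent uniform half-edge.

For a half-edge $h$ with partner $\bar h$, delete the edge $\{h,\bar h\}$. Let $\gamma(h)$ be the geodesic from the vertex of $\bar h$ to $u_n$ in the remaining graph, and let $X(h)$ be its weight. If there is no such path, $\gamma(h)$ is empty and $X(h)=\infty$. Let $g_1,g_2,\dots$ be independent uniform half-edges.

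Fix $R\ge1$. Explore breadth first from $o_n$ until the set $\cB$ of vertices at graph distance less than $R$ is found, and let $h_1,\dots,h_K$ be its unpaired half-edges. Whp $\cG_n|_{\le R}$ is a tree not containing $u_n$, and the $h_i$ lead to its vertices $v_1,\dots,v_K$ in generation $R$. The next proof uses rewiring, as does \cite[Section 3.3]{DO}.

\begin{lemma}\label{sample}
Whp none of the paths $\gamma(h_i)$ visits $\cB$. Moreover, for each $M\geq0$ the total variation distance between the laws of
\[ \big((G_n,o_n)|_{\le R},(X(h_i))_{i\le K},(X(g_j))_{j\le M}\big)\quad\text{and}\quad
\big(T|_{\le R},(X(g_{M+i}))_{i\le K},(X(g_j))_{j\le M}\big) \]
tends to zero. On the right, $T$ is independent of everything else and $K$ is the size of its $R$th generation.
\end{lemma}

\begin{proof}
By tightness we may fix the unweighted shape of the explored tree, and hence $K$. Let $\cH=\{h_1,\dots,h_K,g_1,\dots,g_{M+K}\}$. Condition on the degrees, the unweighted exploration, $u_n$ and $\cH$. Condition also on the following event, which holds whp: the listed half-edges are distinct, no $g_j$ is attached to $\cB$, and no two elements of $\cH$ are paired. Permuting the partners of the elements of $\cH$ preserves the conditional law.

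Whp $\gamma(g_j)$ avoids $\cG_n|_{\le R}$ and the edges of the other $g_{j'}$, and $\gamma(h_i)$ avoids the edges of all $g_j$. Let $G''$ be $G_n$ without the edges of $h_i$ and $g_1$. Whp, then, $\gamma(h_i)$ and $\gamma(g_1)$ are the geodesics to $u_n$ in $G''$ from the vertices of $\bar h_i$ and $\bar g_1$. Exchanging $\bar h_i$ and $\bar g_1$ leaves $G''$ unchanged and exchanges these two geodesics. The second avoids $\cB$ whp, so the first does too.

Let $G'$ be $G_n$ without the edges at $\cB$ and the edges of $\cH$. For $h\in\cH$, let $X'(h)$ be the distance in $G'$ from the vertex of $\bar h$ to $u_n$. We have shown that whp $X=X'$ on $\cH$. The family $(X'(h))_{h\in\cH}$ is exchangeable and independent of the weights of the edges at $\cB$. So, up to $o(1)$ in total variation, we may replace $X(h_i)$ by $X(g_{M+i})$ and resample those weights. Finally, the unweighted shape is asymptotically independent of $(G_n,u_n,(g_j))$, because its conditional probabilities given $G_n$ converge in probability to constants.
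\end{proof}

\subsection{Proof of Theorem \ref{general}}

Let $F_n(t)$ be the proportion of half-edges with $X(h)\le t$, and $q_n$ the proportion with $X(h)<\infty$. Let $c_n$ be the first finite term of $X(g_1),X(g_2),\dots$, or $0$ if there is none. We view $F_n(c_n+\cdot)$ as a probability measure on $[-\infty,\infty]$. By compactness, we can pass to a subsequence along which
\[ (F_n(c_n+\cdot),q_n)\Rightarrow(F,q'). \]

Given $(G_n,u_n)$, the $X(g_j)$ are i.i.d.\ with distribution function $F_n$. For large $M$, the empirical distribution function of the first $M$ of them is therefore close to $F_n$ in the supremum norm, in probability and uniformly in $n$. These $M$ values determine $c_n$ unless all are infinite. The probability that all are infinite while one of the next $K$ is finite is at most $K/(M+1)$.

Letting $M\to\infty$ in Lemma \ref{sample} thus gives the following joint limit. The neighbourhood becomes $T|_{\le R}$, independent of $(F,q')$. Given both, the variables $X(h_i)-c_n$ become i.i.d.\ with distribution function $F$, and the events $\{X(h_i)<\infty\}$ become independent with probability $q'$.

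\emph{The equation.} Take $R=1$. By Lemma \ref{sample}, whp $X(\bar h_i)=\min_{j\ne i}(w_{v_j}+X(h_j))$. Moreover,
\[ F_n(c_n+t)=\frac n{\ell_n}\,\E\Big[\#\{h\text{ at }o_n:X(\bar h)\le c_n+t\}\,\Big|\,G_n,u_n,(g_j)\Big]. \]
Multiply by a continuous function $\Psi$ of $(F_n(c_n+\cdot),q_n)$, integrate against a continuous compactly supported function $\chi(t)$, and take expectations. Vertices of large degree carry a uniformly small proportion of the half-edges, so we may pass to the limit. Since $\E[D(1-(1-s)^{D-1})]=\psi(s)\,\E D$, we get
\[ \E\Big[\Psi(F,q')\int\chi F\Big]=\E\Big[\Psi(F,q')\int\chi\,\psi(\mu*F)\Big]. \]
Hence $F$ solves \eqref{front} almost surely. The same argument for the events $\{X(\bar h)<\infty\}$ gives $q'=\psi(q')$, so $q'\in\{0,q\}$. The probability that $o_n$ and $u_n$ are connected tends to $\E[1-(1-q')^D]=\zeta\,\p(q'=q)$. It also tends to $\zeta^2$, so $\p(q'=q)=\zeta$.

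\emph{Non-degeneracy.} By \eqref{front}, $F(\pm\infty)\in\{0,q\}$, and clearly $F\le q'$. If $q_n>0$, then $c_n$ has conditional distribution function $F_n/q_n$. So each of the events $\{F_n(c_n)<\eps q_n\}$ and $\{F_n(c_n-)>(1-\eps)q_n\}$ has probability at most $\eps$. On $\{q'=q\}$ this excludes $F\equiv0$ and $F\equiv q$, and $F$ is a front. In particular, fronts exist.

\emph{The colouring.} If the geodesic from $o_n$ to $u_n$ first leaves $\cB$ through $h_i$, it continues along $\gamma(h_i)$, which whp does not return to $\cB$. So whp the red part of $\cG_n|_{\le R}$ is the path to the vertex $v_i$ that minimises $S_{v_i}+X(h_i)$, and it is empty if all these values are infinite.

Now apply Lemma \ref{sample} with $M=0$. Since $F$ is continuous, $F(-\infty)=0$ and $F(\infty)=q'$, the conditional law of the colouring converges for each fixed value of $T|_{\le R}$. The limit is that of $\cT_F$, with $\{q'=q\}$ as the success of the coin. Dominated convergence gives convergence in total variation. \qed

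\section{The case with convergence}\label{s:conv}

By Theorem \ref{general}, it remains to show that the front is unique up to translation and to identify the ray.

\subsection{Proof of Theorem \ref{main} for finite variance}

Let $\nu<\infty$. We use results of Alsmeyer, Biggins and Meiners \cite[Proposition 2.1, Theorems 2.2 and 6.2(a)]{ABM}. Suppose that $A_1,\dots,A_N$ are almost surely finitely many positive variables, not confined to a geometric progression, and that $m(\theta)=\E\sum_iA_i^\theta$ satisfies $m(\lambda)=1<m(\theta)<\infty$ for $0\le\theta<\lambda$. Then the following hold.
\begin{itemize}
\item Up to scaling of the argument, there is exactly one non-increasing $f:[0,\infty)\to[0,1]$ that satisfies $f(0+)=1$, takes a value in $(0,1)$, and solves $f(s)=\E\prod_if(sA_i)$.
\item There is a finite, non-negative, non-null function $W$ of the weighted tree such that $W=\sum_iA_i^\lambda W_i$, where $W_i$ is the same function of the $i$th subtree.
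\end{itemize}
The function $W$ is the Seneta--Heyde limit of \cite{BK}.

Take $A_i=e^{-w_i}$. If $F$ is a front, then $f(s)=1-F(\log s)$ is such a solution, which proves uniqueness. Further, $\p(W>0)$ is a positive fixed point of $\psi$, so it equals $q$, and $1-\E\exp(-We^{\lambda t})$ is a front. The labels in generation $R$ can therefore be realised as $X_v=\lambda^{-1}\log(E_v/W(v))$ with independent standard exponentials $E_v$. Given $T$, the minimiser of $S_v+X_v$ is $v$ with probability proportional to $e^{-\lambda S_v}W(v)$. This proves (i). \qed

\subsection{An auxiliary lemma for the branching process}

From now on $\nu=\infty$. We explore $T$ or $T^*$ as follows. Initially the root is active. In each step we explore the active vertex with the smallest $S_v$: it ceases to be active, and its children become active, with their edge weights revealed. Let $\sigma_m$ be the value of $S_v$ in step $m$, with $\sigma_m=\infty$ if the exploration has ended. Given the first $m$ steps, the labelled subtrees of the active vertices are independent copies of the labelled tree $T^*$, and
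\begin{equation}\label{active}
X_o=\min\{S_v+X_v:v\text{ active}\}.
\end{equation}

\begin{lemma}\label{lln}
Let $p=\mu((0,b])>0$. Almost surely on survival, the number of active vertices after $m$ steps, divided by $m$, tends to infinity, and eventually a proportion at least $p/2$ of them satisfy $S_v\le\sigma_m+b$. Moreover, every front satisfies
\begin{equation}\label{steep}
F(t)\ge p\,\psi(F(t-b)),\qquad\text{so that }F(t-b)=o(F(t))\text{ as }F(t)\downarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_m$ be the total number of children of the first $m$ explored vertices. By the strong law, $Z_m/m\to\infty$, and the proportion of these children with edge weight at most $b$ tends to $p$. All but $m-1$ of them are active. For \eqref{steep}, use $\mu*F(t)\ge pF(t-b)$, the concavity of $\psi$, and $\psi(s)/s\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for infinite variance and $a=0$}

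Let $F$ be a front and choose $t_m$ with $F(t_m)=1/m$. We claim that on the survival event of $T^*$,
\begin{equation}\label{endo}
\sigma_m+t_m\to X_o\qquad\text{in probability.}
\end{equation}
Apply Lemma \ref{lln} with $b=\eps$. For any $K$, eventually $Km$ active vertices have $S_v\le\sigma_m+\eps$. With conditional probability at least $1-e^{-K}$, one of them has a label at most $t_m$. So whp $X_o\le\sigma_m+t_m+\eps$.

Conversely, active vertices have $S_v\ge\sigma_m$. If $X_o\le\sigma_m+t_m-2\eps$, then by \eqref{active} one of the $m$ explored vertices has a child with label at most $t_m-2\eps$. By \eqref{steep}, this has probability at most
\[ m\,\psi(F(t_m-2\eps))\le mF(t_m-\eps)/p\to0 . \]
This proves \eqref{endo}.

Now label the same tree according to two fronts. By \eqref{endo}, the difference of the two root labels is, on survival, the limit in probability of a deterministic sequence. It is therefore constant, and the fronts are translates. Applying \eqref{endo} to the subtrees rooted in generation $R$ gives (ii). \qed

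\subsection{Proof of Theorem \ref{main} for infinite variance and $a>0$}

Here (LM) holds. Fronts are strictly positive, because $F(t)\le\psi(F(t-a))$. Put $p=\mu((0,2a])$. The following lemma is an approximate version of the Choquet--Deny theorem \cite{CD}.

\begin{lemma}\label{smooth}
There are $s_j\to0$ and $\lambda_j\to\infty$ with the following property. If $F$ is any front and $F(t_j)=s_j$, then locally uniformly in $x$,
\[ f_j(x):=\lambda_j^{-1}\log\big(F(t_j+x)/s_j\big)\to x . \]
\end{lemma}

\begin{proof}
\emph{Linearisation.} By (LM), $\psi(s)\le\E\min(1,sN)\le Cs\log^\beta(1/s)$ for small $s$. So $M(\phi)=e^{-\phi}/\psi^{-1}(e^{-\phi})$ increases to infinity and is at most $\phi^{\beta+1}$ for large $\phi$. Equation \eqref{front} reads
\begin{equation}\label{lin}
F(t)=M(-\log F(t))\;\mu*F(t).
\end{equation}
Cut $[j^2,2j^2]$ into $j$ intervals of length $j$. On one of them, say $I$, the function $\log M$ increases by $O(j^{-1}\log j)$. Let $-\log s_j$ be the midpoint of $I$, and put
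\[ m=M(-\log s_j),\qquad \kappa=\frac1{3(\beta+1)},\qquad k=\lfloor m^\kappa\rfloor . \]
Then $k\to\infty$, $k=O(j^{2/3})$, and $M=m(1+o(1/k))$ on $I$.

We have $\mu*F(t)\le F(t-a)$. So, while $-\log F\in I$, a change of $t$ by $a$ changes $\log F$ by at most $\log(2m)=O(\log j)$. Hence $-\log F(t)\in I$ for $|t-t_j|\le20ak$. For $|t-t_j|\le19ak$, equation \eqref{lin} at $t-2a$ gives
\[ \int_{w>4a}F(t-w)\,\mu(dw)\le F(t-4a)\le\frac{2}{mp}F(t-2a)\le\frac2{mp^2}\,\mu*F(t). \]

Define $\lambda=\lambda_j$ by requiring $me^{-\lambda w}\mathbf 1_{\{w\le4a\}}\mu(dw)$ to be a probability measure. Then $a\lambda\sim\log m$, so the $f_j$ are locally bounded, uniformly in $j$. Let $Z_i=W_1+\dots+W_i$ be a random walk with this step law, and let $h(x)=e^{-\lambda x}F(t_j+x)$. We have shown that $h(x)=(1+o(1/k))\,\E h(x-W_1)$ for $|x|\le19ak$. Therefore
\begin{equation}\label{harm}
\E h(x-Z_\tau)=(1+o(1))\,h(x),
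\end{equation}
uniformly in $|x|\le ak$ and in stopping times $\tau\le4k$.

For $x-4ak\le x'\le x$, stop when $x-Z_i$ enters $[x',x'+4a]$. Since $F$ is monotone, \eqref{harm} yields
\begin{equation}\label{apriori}
h(x')\le2e^{4a\lambda}h(x)\le m^5h(x).
\end{equation}

\emph{The first step does not matter.} Fix $x\in\R$, $y\in\operatorname{supp}\mu\cap[a,a+\kappa a/8]$ and $0<\eta<\kappa a/8$. Put $U=[y-\eta,y+\eta]$. Then
\[ \pi:=\p(W_1\in U)\ge m^{-\kappa/4+o(1)}\ge k^{-1/2}. \]
Let $K$ count the $i\le k$ with $W_i\in U$. By exchangeability,
\[ \E[h(x-Z_k)\mid W_1\in U]=\E\big[h(x-Z_k)\,K/(k\pi)\big]. \]
The factor $K/(k\pi)$ is at most $\sqrt k$, and it lies in $[\frac12,2]$ outside an event of probability at most $2e^{-\sqrt k/8}$. By \eqref{apriori}, this event contributes $o(h(x))$. Applying \eqref{harm} on both sides, we get for large $j$
\[ h(x)/3\le\E[h(x-W_1)\mid W_1\in U]\le3h(x). \]
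By monotonicity of $F$, this implies
\[ f_j(x-y-\eta)+y-\eta-o(1)\le f_j(x)\le f_j(x-y+\eta)+y+\eta+o(1). \]

Let $f$ be a pointwise limit point of the monotone functions $f_j$. Letting $\eta\downarrow0$ shows that $f(x)=f(x-y)+y$ whenever $f$ is continuous at $x-y$. As $\mu$ is atomless, there are uncountably many admissible $y$. The right-continuous version of $f(x)-x$ thus has a dense group of periods, so it is constant. Since $f$ is monotone and $f(0)=0$, we get $f(x)=x$.
\end{proof}

Let $F,G$ be fronts with $F(t_j)=G(t_j')=s_j$, put $c_j=t_j'-t_j$, and fix $\eps>0$ and $t\in\R$. By the lemma, for large $j$,
\begin{equation}\label{window}
F(s)\le G(s+c_j+\eps)\qquad\text{for all }s\in[t_j-4a,t_j].
\end{equation}
Since $a>0$, only finitely many vertices have $S_v\le r$. Let $\cL_r$ be the set of active vertices when all of these have been explored. Take $r=t-t_j$, which tends to infinity. By \eqref{active}, on $T^*$,
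\[ 1-F(t)=\E\prod_{v\in\cL_r}(1-F(t-S_v)), \]
and the same identity holds for every translate of $G$.

Let $A$ and $B$ be the sums of $F(t-S_v)$ over the $v\in\cL_r$ with $S_v\le r+4a$ and with $S_v>r+4a$, respectively. On extinction, $\cL_r$ is eventually empty. On survival, Lemma \ref{lln} gives eventually
\[ B/A\le \frac{2F(t_j-4a)}{pF(t_j-2a)}\to0 . \]
Dropping the factors with $S_v>r+4a$ changes the product by at most $Be^{-A}\le B/A$. The other factors are covered by \eqref{window}. Hence $F(t)\le G(t+c_j+\eps)+o(1)$, and by symmetry $G(t)\le F(t-c_j+\eps)+o(1)$. As fronts are positive and vanish at $-\infty$, the sequence $(c_j)$ is bounded. Any limit point $c$ satisfies $F=G(\cdot+c)$. This completes the proof of Theorem \ref{main}. \qed

\section{The case of power-law degrees}\label{s:power}

We prove Theorem \ref{sharp}(a). Put $\alpha=\tau-2\in(0,1)$. Between vertices of high degree, a geodesic uses weights close to $a$, so its weight is sensitive to an integer number of edges. This brings in the periodicity in $\log\log n$ known for graph distances \cite{HHZ}. We need such distances up to a small additive error, and we must then show that the periodicity survives averaging over the sender.

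\subsection{Distances between sets of leaves}

Call a degree sequence \emph{$C$-tame} if $n/C\le\ell_n\le Cn$ and
\[ \#\{v:d_v\ge x\}\ \begin{cases}\le Cnx^{-1-\alpha}&\text{for }x\ge1,\\ \ge C^{-1}nx^{-1-\alpha}&\text{for }1\le x\le n^{1/(1+\alpha)}/\log n.\end{cases} \]
For large $C$ and $n$, our i.i.d.\ degrees are $C$-tame with probability close to one. This follows from Chebyshev's inequality at dyadic $x\le n^{1/(1+\alpha)}$ and the tightness of $n^{-1/(1+\alpha)}\max_vd_v$. Tameness implies, with a new constant, that for all $x>0$
\begin{equation}\label{tame}
\ell_n^{-1}\sum_{v:\,d_v\ge x}d_v\le Cx^{-\alpha},\qquad \ell_n^{-1}\sum_{v:\,d_v\le x}d_v^2\le Cx^{1-\alpha}.
\end{equation}

Define the \emph{height} of $m\ge2$ by $\log m=\alpha^{-\hgt(m)}$, and put $\omega_n=\hgt(n)$. Let $\alpha^{-z_*}=\alpha/(1+\alpha)$, and define $J:\R\to\R$ by
\[ \alpha^{-z}+\alpha^{-J(z)}=1\quad\text{for }z\in[z_*,z_*+1],\qquad J(z+1)=J(z)-1 . \]
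The function $J$ is strictly decreasing, Lipschitz with constant $1/\alpha$, and strictly concave on $[z_*,z_*+1]$. Put
\[ \theta_n(y)=\omega_n+J(y-\omega_n). \]

Let $Q$ be the quantile function of $\mu$, and let $g(z)=Q(e^{-z})-a$, which decreases to $0$ as $z\to\infty$. We realise the weights as $a+g(Y_e)$ with i.i.d.\ standard exponentials $Y_e$. Define
\[ \cC_k(b)=\inf\Big\{\sum_{i=1}^kg(z_i):z_i>0,\ \sum_{i=1}^k\alpha^iz_i\le b\Big\},\qquad \Gamma_n(B)=\cC_{\lfloor\omega_n-B\rfloor}(\alpha^{-B}). \]

\begin{lemma}\label{cost}
For each $M\geq1$, we have $\cC_{k'}(b')-\cC_k(b)\to0$ as $b\to\infty$, uniformly over $|k-k'|\le M$ and $1/M\le b'/b\le M$.
\end{lemma}

\begin{proof}
The function $\cC_k(b)$ increases in $k$ and decreases in $b$. Choose an integer $s\ge M$ with $2\alpha^s\le1/M$. Put $s$ copies of $z=(1-\alpha)\alpha^sb$ in front of a sequence admissible for $\cC_k(b)$. This gives
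\[ \cC_{k'}(b')\le\cC_{k+s}(2\alpha^sb)\le\cC_k(b)+s\,g(z), \]
and $g(z)\to0$. The reverse bound follows by symmetry.
\end{proof}

For disjoint sets $A,A'$ of leaves (vertices of degree one), let $d^\circ(A,A')$ be the least weight of a path from $A$ to $A'$ when its first and last edges are not counted.

\begin{prop}\label{leaves}
Given $\eps,\eta\in(0,1)$ and $K,C$, there is $B_0$ with the following property. Fix $B,B'\ge B_0$ and integers $m,m'$ whose heights $y,y'$ satisfy $|y-B|\le K$ and $|y'-B'|\le K$. For large $n$, consider a $C$-tame configuration model with disjoint sets $A,A'$ of $m$ and $m'$ leaves, and put $\theta=\theta_n(y)-y'$. Then with probability at least $1-\eta$,
\[ a\lceil\theta-\eps\rceil-\eps\ \le\ d^\circ(A,A')+a-\Gamma_n(B)-\Gamma_n(B')\ \le\ a\lceil\theta+\eps\rceil+\eps . \]
\end{prop}

The lower bound is a truncated first moment argument in the spirit of \cite{DMM}. The upper bound climbs through layers of increasing degree, as in \cite{RN,BHK2,AK}.

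\begin{proof}
Write $\phi=\log m$ and $\phi'=\log m'$. Below, $\delta>0$ is small in terms of $\eps$ and $\alpha$.

\emph{Lower bound.} Consider a self-avoiding path $v_0,\dots,v_k$ with $v_0\in A$ and edge variables $Y_0,\dots,Y_{k-1}$. Put
\[ \Sigma_i=\sum_{r<i}\alpha^rY_r,\qquad U_i=\Sigma_i+\alpha^i\log d_{v_i},\qquad b_i=\phi\Big(1+\frac{\delta i}{i+1}\Big). \]
Call the path \emph{bad} if $U_i\le b_i$ for $1\le i<k$ and $U_k>b_k$. For $k\le\log n$, any $k$ given pairs of half-edges are all edges with probability at most $(2/\ell_n)^k$. So the expected number of bad paths is at most
\[ e^\phi\sum_{v_1,\dots,v_k}\frac{2d_{v_k}}{\ell_n}\prod_{i=1}^{k-1}\frac{2d_{v_i}^2}{\ell_n}\ \p(\text{the path is bad}). \]
Fix $Y_0,\dots,Y_{k-2}$; on a bad path they satisfy $\Sigma_{k-1}\le b_{k-1}$. Put $x=\alpha^{1-k}(b_k-\Sigma_{k-1})$. The condition $U_k>b_k$ reads $Y_{k-1}+\alpha\log d_{v_k}>x$. By \eqref{tame}, summing over $v_k$ and integrating over $Y_{k-1}$ gives at most $C(1+x)e^{-x}$. For $i<k$, the sum over $v_i$ gives at most $C\exp((\alpha^{-i}-\alpha^{1-i})(b_{k-1}-\Sigma_i))$. The exponents add up to
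\[ \phi-b_{k-1}-\alpha^{1-k}(b_k-b_{k-1})+Y_0+\dots+Y_{k-2}. \]
The last terms cancel the densities of the $Y_r$, and $Y_r\le2\phi\alpha^{-r}$. The expected number of bad paths is thus at most
\[ (C\phi\alpha^{-k})^k\exp\Big(-\frac{\delta\phi\,\alpha^{1-k}}{k(k+1)}\Big). \]
The sum over $k\geq1$ tends to zero as $\phi\to\infty$. We may therefore assume that $U_k\le(1+\delta)\phi$ for all paths from $A$ with $k\le\log n$ edges, and likewise for $A'$ and $\phi'$.

Now choose $k$ with $z=y+k-\omega_n\in[z_*,z_*+1)$, and put $l=\lceil\theta-\eps\rceil-1-k$. Then
\begin{equation}\label{kl}
k=\omega_n-B+O(1),\qquad l=\omega_n-B'+O(1),
\end{equation}
with bounds independent of $B$ and $B'$. Also $y'+l-\omega_n<J(z)-\eps$, so
\[ \phi\alpha^{-k}+\phi'\alpha^{-l}\le(\alpha^{-z}+\alpha^\eps\alpha^{-J(z)})\log n\le(1-3\delta)\log n . \]
Consider paths from $A$ to $A'$ with $j\le k+l$ inner vertices, and write $j=k'+l'$ with $0\le k'\le k$ and $0\le l'\le l$. The $i$th inner vertex from $A$ has degree at most $\exp((1+\delta)\phi\alpha^{-i})$, and similarly from $A'$. Use these bounds for the first $k'$ and the last $l'$ inner vertices. By \eqref{tame}, the expected number of such paths is at most
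\[ C^{j+1}n^{-1}\exp\big((1+\delta)(\phi\alpha^{-k}+\phi'\alpha^{-l})\big)\le C^{j+1}n^{-2\delta}. \]
Since $k+l=O(\log\log n)$, whp there are none.

Every other path has at least $k+l$ counted edges. The first $k$ of them satisfy $\sum_{i=1}^k\alpha^iY_i\le U_{k+1}\le2\phi$, and similarly for the last $l$. Hence
\[ d^\circ(A,A')\ge a(k+l)+\cC_k(2\phi)+\cC_l(2\phi'). \]
Lemma \ref{cost} and \eqref{kl} give the lower bound.

\emph{Upper bound.} Choose $\tilde y\in[y-\alpha\eps/2,\,y-\alpha\eps/4]$ and an integer $k$ such that
\[ z=\tilde y+k-\omega_n\in[z_*+\alpha\eps/8,\ z_*+1-\alpha\eps/8]. \]
Put $l=\lceil\theta+\eps\rceil-k$. Then \eqref{kl} holds, and the Lipschitz bound gives $y'+l-\omega_n\ge J(z)+\eps/2$. Put $x=\alpha^{-z}$ and $x'=1+\delta-x$. For small $\delta$ we have $(1+\delta)\alpha<1$ and
\[ x,x'\le\frac1{1+\alpha}-\delta,\qquad(1+\delta)x\log n\le\phi\alpha^{-k},\qquad(1+\delta)x'\log n\le\phi'\alpha^{-l}. \]
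The numbers $b=\alpha^kx\log n$ and $b'=\alpha^lx'\log n$ are within constant factors of $\phi$ and $\phi'$.

Let $z_1,\dots,z_{k-1}$ attain $\cC_{k-1}(\delta b/2)$ up to $\eps/8$, and let $z_0=0$. Define
\[ \phi_k=x\log n,\qquad\phi_i=\alpha\phi_{i+1}+z_i+(i+1)\sqrt\phi\quad(0\le i<k). \]
For large $B_0$ we have $b\le\alpha^i\phi_i\le(1+\delta)b\le\phi$. In particular $e^{\phi_0}\le m$, and all the increments $\phi_{i+1}-\phi_i$ are large. Put $n_i=\lceil e^{\phi_i}\rceil$. For $1\le i\le k$, let \emph{layer $i$} consist of the vertices with degree in $[4n_i,4n_{i+1})$, where $n_{k+1}=\infty$. By tameness it has at least $cn\,n_i^{-1-\alpha}$ vertices.

At each vertex of layer $i$, reserve disjoint \emph{incoming} and \emph{outgoing} bundles of $n_i$ half-edges, taken from the first half of its half-edges. The half-edges of $A$ form the single outgoing bundle of layer $0$. Starting there, in step $i$ follow the first half-edge of the current outgoing bundle that is joined to an incoming bundle of layer $i+1$ by an edge with $Y_e\ge z_i$.

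Two disjoint sets of $s\le s'$ half-edges are joined by no edge with $Y_e\ge t$ with probability at most
\begin{equation}\label{noedge}
\exp\big(-e^{-t}ss'/(4\ell_n)\big).
\end{equation}
To see this, pair $\lceil s/2\rceil$ half-edges of the first set one by one; each time, at least half of the second set is unpaired. Thus a fixed outgoing bundle of layer $i$ has no suitable edge with probability at most $\exp(-ce^{(i+1)\sqrt\phi})$. Exchanging two outgoing bundles of layer $i$ preserves both the law of the graph and the steps that lead to layer $i$. So the same bound holds for the bundle actually reached. Summing over $i$, we reach layer $k$ with probability close to one.

Do the same from $A'$, with $l,x',b'$, using the second half of the half-edges at each vertex. Since $x+x'=1+\delta$, \eqref{noedge} and a union bound show that whp any two final outgoing bundles, one from each side, are joined by an edge of weight at most $a+\eps/4$. Therefore
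\[ d^\circ(A,A')\le a(k+l-1)+\cC_{k-1}(\delta b/2)+\cC_{l-1}(\delta b'/2)+\eps/2 , \]
and Lemma \ref{cost} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}(a)}

Suppose that $(\cG_n)$ converges locally. Fix $k\ge2$ with $\p(D=k)>0$, and let $\eps>0$ be small. Choose $C$ so that the degrees are $C$-tame with probability at least $1-\eps$, and an integer $K\ge5$ with $\mu([a(K-3),\infty))\le\eps$. We use Proposition \ref{leaves} with $2C$ in place of $C$ and with $\eta=\eps^2/K$. Finally, we fix a large integer $B$ and a large $r$.

\emph{A local statistic.} For $y\in[-1,1]$, let $d(y)$ be the least degree in the support of $\cD$ with $\hgt(d(y)-1)\ge B+y$. By the tail bounds, $\hgt(d(y)-1)=B+y+o(1)$ as $B\to\infty$. Given $\Delta\in(0,1)$ and $y_1\in[0,1]$, put $y_2=y_1-\Delta$. Condition on $o_n$ having degree $k$ and neighbours of degrees $d(y_1),d(y_2),k,\dots,k$. For large $B$ we have $d(y_1)>d(y_2)>k$. This event has positive limiting probability and is asymptotically independent of the degree sequence.

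Let $w_1,w_2$ be the weights of the edges to the first two neighbours. Let $P_n(y_1,\Delta)$ be the conditional probability that the first of these edges is red. By assumption, it has a limit $P(y_1,\Delta)$.

\emph{Its approximate value.} Reveal the vertices within distance $r$ of $u_n$ and the weights of all their edges, coupled with an independent copy of $T$. Remove these vertices, $o_n$ and the neighbours of $o_n$, and turn each of their unpaired half-edges into a leaf. What remains is a configuration model, which is $2C$-tame with probability $1-O(\eps)$. Let $A_1,A_2$ be the leaves coming from the first two neighbours, and $A_0$ those from the other neighbours. The leaves on the side of $u_n$ correspond to $\cL_r$. Order them by their values $S_{(1)}<\dots<S_{(m')}$, and let $A_m'$ consist of the first $m$.

Up to probability $O(\eps)$, one of two things happens. Either $T$ is finite, $\cL_r$ is empty and no edge is red. Or $T$ is infinite and, by Lemma \ref{lln}, $B'=\hgt(m')$ is as large as we like and $S_{(m)}\le r+2a$ for some $m$ of height at least $B'-1$. In the second case put
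\[ H(\theta)=\min\{S_{(m)}+a\lceil\theta-\hgt(m)\rceil:\ B'-K\le\hgt(m)\le B'\}. \]
Expectations involving $H$ are conditional on this case. The law of $H$ does not depend on $n$, $y_1$ or $\Delta$. The function $H$ is non-decreasing, and $H(\theta+1)=H(\theta)+a$.

Let $A$ be a set of leaves on the side of $o_n$ with $|\hgt(\#A)-B|\le K$. Put $\theta=\theta_n(\hgt(\#A))$ and $\Gamma=\Gamma_n(B)+\Gamma_n(B')$. Apply Proposition \ref{leaves} to $A$ and $A_m'$ for $O(K/\eps)$ values of $m$, whose heights form a grid of mesh at most $\eps$ spanning the range in the definition of $H$. This is legitimate because $d^\circ$ ignores the revealed weights at the leaves. Since $d^\circ(A,A_m')$ decreases in $m$, with probability $1-O(\eps)$,
\begin{equation}\label{Hbound}
H(\theta-2\eps)-\eps\le\min_{m\le m'}\big(S_{(m)}+d^\circ(A,A_m')\big)+a-\Gamma\le H(\theta+2\eps)+\eps .
\end{equation}
Indices of height below $B'-K$ do not spoil the lower bound. They contribute at least $r+a(\theta-B'+K-1)-\eps$, whereas $H(\theta)\le r+a(\theta-B'+4)$.

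Because $a>0$ and the graph is locally a tree, whp the distances from $o_n$ and $u_n$ to the removed vertices on their own side are the tree distances. Split the geodesic at its last visit to the removed vertices around $o_n$, and at its next visit to those around $u_n$. Apply \eqref{Hbound} to $A_i$ for $i=1,2$, and to the subset of $A_i$ with edge weights at most $a+\eps$. For large $B$, the height of this subset is arbitrarily close to $B+y_i$ with probability close to one. With $\theta_i=\theta_n(B+y_i)$, the best route through $A_i$ thus has weight between
\[ w_i+\Gamma+H(\theta_i-3\eps)-\eps\qquad\text{and}\qquad w_i+\Gamma+H(\theta_i+3\eps)+2\eps . \]
Enlarge $A_0$ by leaves of $A_1$ to a set of height in $[B-K,B-K+1]$. By \eqref{Hbound}, every route through $A_0$ weighs at least $\Gamma+H(\theta_1+3\eps)+a(K-2)-\eps$. So it is not optimal unless $w_1\ge a(K-3)$.

Let $\Phi$ be the distribution function of $w_1-w_2$. We conclude that for large $n$, up to $O(\eps)$, the probability $P_n(y_1,\Delta)$ lies between the two numbers
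\begin{equation}\label{Pn}
\zeta\,\E\,\Phi\big(H(\theta_2\pm3\eps)-H(\theta_1\mp3\eps)\pm3\eps\big).
\end{equation}

\emph{Averaging.} The function $\Phi$ is continuous, $\Phi(0)=\frac12$, and $\Phi(x)>\frac12$ for $x>0$. Let $\varrho$ be a concave modulus of continuity for $\Phi$, and put
\[ \Pi(x)=\int_0^1\E\,\Phi\big(H(\theta+x)-H(\theta)\big)\,d\theta . \]
We have $\int_0^1(H(\theta+x)-H(\theta))\,d\theta=ax$. Also, of two consecutive increments of $H$ over length $\frac12$, one is at least $a/2$. With $c_0=\frac12(\Phi(a/2)-\frac12)>0$, this gives
\begin{equation}\label{Pi}
\Pi(0)=\tfrac12,\qquad\Pi(\tfrac12)\ge\tfrac12+c_0,\qquad|\Pi(x)-\Pi(x')|\le\varrho(a|x-x'|).
\end{equation}
These bounds do not depend on $\eps$.

Fix $z\in\R$. Since $\omega_n\to\infty$ with increments tending to zero, we can let $n\to\infty$ so that $\omega_n\to y_1-z$ modulo $1$. Up to a common integer and $o(1)$, we then have
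\[ \theta_1=y_1-z+J(z),\qquad\theta_2=y_1-z+J(z-\Delta). \]
Insert this into \eqref{Pn}, absorb the $o(1)$ by writing $4\eps$ for $3\eps$, and integrate over $y_1$. By \eqref{Pi},
\[ \int_0^1P(y_1,\Delta)\,dy_1=\zeta\,\Pi\big(J(z-\Delta)-J(z)\big)+o_\eps(1), \]
where $o_\eps(1)\to0$ as $\eps\to0$. The left side does not depend on $z$.

The function $z\mapsto J(z-\Delta)-J(z)$ is continuous, positive and periodic with mean $\Delta$. By strict concavity it is not constant. So it takes the value $\Delta$, and its minimum $\chi(\Delta)$ lies in $(0,\Delta)$. Hence
\[ \Pi(\Delta)=\Pi(\chi(\Delta))+o_\eps(1). \]
As $\chi$ is continuous, the sequence $\Delta_0=\frac12$, $\Delta_{i+1}=\chi(\Delta_i)$ tends to zero. Fix $i$, independently of $\eps$, with $\varrho(a\Delta_i)<c_0/2$. Using the same $B$ and $r$ for $\Delta_0,\dots,\Delta_{i-1}$, we get
\[ \tfrac12+c_0\le\Pi(\tfrac12)=\Pi(\Delta_i)+o_\eps(1)\le\tfrac12+c_0/2+o_\eps(1). \]
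For small $\eps$ this is a contradiction. \qed

\section{The case of lacunary degrees}\label{s:lac}

We prove Theorem \ref{sharp}(b). The weights will be nearly constant on each of a sequence of scales, and the degree distribution will have two atoms per scale. A single vertex of degree $o(n)$ then selects one of two behaviours, which is passed down through all scales.

\subsection{The construction}

Choose integers $i(j)\to\infty$ with $i(1)=1$ and increments in $\{0,1\}$. Let them grow so slowly that, for large $j$,
\begin{equation}\label{slow}
L(x)\ge(\log x)^{16\cdot64^{i(j)}}\qquad\text{for all }x\ge j .
\end{equation}
Put $m_0=16$, $m_j=m_{j-1}^{8^{i(j)}}$, $k_j=m_{j-1}$ and $c_j=1+2^{-i(j)}$. Asymptotic notation now refers to $j\to\infty$ and is uniform in all other parameters. For example, $m_{j-1}=m_j^{o(1)}$.

\emph{Weights.} Choose $\eta_i>0$ with $(k_j+1)\eta_{i(j)}\le4^{-j}$ for all $j$. Let $\mu$ spread mass $r_i$ uniformly on $[1+2^{-i},1+2^{-i}+\eta_i]$. For $i\ge2$ take $r_i=m_j^{-2}$, where $j$ is the last index with $i(j)=i-1$, and let $r_1$ be the remaining mass. Then $\mu$ lives on $[1,1.6]$, and
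\[ p_j:=r_{i(j)}\ge m_{j-1}^{-2},\qquad\mu([1,c_j))\le2m_j^{-2}. \]

\emph{Degrees.} Starting from $\pi_1=1/100$, define
\begin{gather*}
\pi_j'=\pi_jm_{j-1}^{1/2},\qquad n_j=\lceil m_j/\pi_j\rceil,\qquad n_j'=\lceil m_j^{1/2}/\pi_j'\rceil,\\
\bar m_j=2+\sum_{l\le j}(\pi_ln_l+\pi_l'n_l')\sim m_j,\qquad\pi_{j+1}=\pi_jm_j^{-3/4}(p_j\bar m_j)^{-k_j}.
\end{gather*}
Let $N$ equal $n_j$ with probability $\pi_j$, equal $n_j'$ with probability $\pi_j'$, and equal $2$ otherwise. Let $\p(D=l+1)$ be proportional to $\p(N=l)/(l+1)$. Then $D\ge3$, $\E D<\infty$, and $N+1$ is the size-biased version of $D$.

Since $\pi'_{j+1}\le\pi_jm_j^{-k_j/2}$, we have $\log n_{j+1}\ge\log n_{j+1}'\ge m_{j-1}$. By \eqref{slow}, $L\ge m_{j+1}^2$ at the two degrees of scale $j+1$. Hence
\[ \E[D^2/L(D)]=\E D\cdot\E[(N+1)/L(N+1)]<\infty . \]

Summing the contributions of the atoms to $\psi$ gives, for large $j$,
\begin{equation}\label{psi1}
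(\bar m_j-2)s(1-n_js)\le\psi(s)\le\bar m_js+2\pi_{j+1}' .
\end{equation}
Fix $\sigma\in\{0,\frac12\}$ and put $\delta_j=\pi_jm_{j-1}^\sigma$. Then also
\begin{equation}\label{psi2}
\psi(s)\sim\delta_j\qquad\text{if }s=\pi_jm_j^{\sigma-3/4+o(1)}.
\end{equation}
Indeed, the atom of probability $\delta_j$ has size $m_j^{1/4+o(1)}/s$, so it contributes $(1-o(1))\delta_j$. All other atoms together contribute $o(\delta_j)$.

\subsection{An auxiliary lemma for the marked tree}

Mark the vertices of $T^*$ independently with probability $\delta_J$, for an integer $J$. Let $F(t)$ now be the probability that a marked vertex lies within distance $t$ of the root. Then $F=0$ on $(-\infty,0)$, $F=\delta_J$ on $[0,1)$, and
\begin{equation}\label{marked}
\psi(\mu*F)\le F\le\delta_J+\psi(\mu*F).
\end{equation}
Put $\eps_j=c_j-1+2\cdot4^{-j}$, which tends to zero.

\begin{lemma}\label{stair}
For all large $j$ and all $J>j$, there is a time $t_j$ such that
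\begin{align*}
\mu*F(t)&\le\pi_jm_j^{\sigma-7/4+o(1)}&&\text{for }t<t_j,\\
\mu*F(t)&=\pi_jm_j^{\sigma-3/4+o(1)}&&\text{for }t_j+\eps_j\le t<t_j+c_j .
\end{align*}
\end{lemma}

\begin{proof}
By downward induction on $j\le J$, we construct $t_j$ so that in addition
\begin{equation}\label{ind}
F\le\pi_jm_j^{-1/6}\text{ before }t_j,\qquad F\le2\delta_j\text{ before }t_j+c_j,\qquad F(t_j+\eps_j)\ge\delta_j/2 .
\end{equation}
For $j=J$ take $t_J=0$. The middle bound follows from \eqref{psi1} and \eqref{marked}, since $\mu*F\le2m_J^{-2}\delta_J$ before $c_J$.

Assume \eqref{ind} for $j+1$. Write $m,c,k,p,\eta$ for $m_j,c_j,k_j,p_j,\eta_{i(j)}$, and put $M=p\bar m_j=m^{1+o(1)}$. By construction,
\[ \delta_{j+1}M^k=\pi_jm^{\sigma-3/4}. \]
Shift time so that $t_{j+1}=c-c_{j+1}\ge0$, and put $t_j=(k+1)c$.

\emph{Upper bounds.} Define $\vartheta$ by $\exp(\vartheta2^{-i(j)})=m_{j-1}^4$, so that $e^\vartheta=m^{o(1)}$. Let
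\[ \bar F(t)=2\delta_{j+1}\big((1+1/k)M\big)^l\,e^{\vartheta(t-lc)},\qquad l=\lfloor t/c\rfloor . \]
The function $e^{-\vartheta t}\bar F(t)$ is non-decreasing. By \eqref{ind} and $M=m_{j+1}^{o(1)}$, we have $F\le\bar F$ on $[-2,c)$.

Suppose that $t\ge c$ and $F\le\bar F$ on $[t-2,t-1]$. Split the weights into those below $c$, those in $[c,c+\eta]$, and those at least $c+2^{-i(j)}$. This gives
\begin{equation}\label{super}
\mu*F(t)\le2m^{-2}\bar F(t)+(p+m_{j-1}^{-4})\bar F(t-c)=p(1+o(1/k))\bar F(t-c).
\end{equation}
Also $\delta_J+2\pi_{j+1}'\le3\pi_{j+1}m^{1/2}=o(M/k)\bar F(t-c)$. So \eqref{psi1} and \eqref{marked} give $F(t)\le\bar F(t)$. By induction in time, \eqref{super} holds for all $t\ge c$. This proves both upper bounds of the lemma. The bound $F\le\bar F$ gives the first part of \eqref{ind}, and \eqref{psi2} with \eqref{marked} gives the second.

\emph{Lower bounds.} We have $F(t+c+\eta)\ge\psi(pF(t))$. Iterate $s\mapsto\psi(ps)$, with the lower bound of \eqref{psi1} in place of $\psi$, $k$ times from $s=\delta_{j+1}/2$. All arguments are at most $\delta_{j+1}M^{k-1}\le\pi_jm^{-5/4+o(1)}$, so each step multiplies by $M(1-o(1/k))$. Hence
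\[ F\big(t_{j+1}+\eps_{j+1}+k(c+\eta)\big)\ge\delta_{j+1}M^k/3 . \]
Since $t_{j+1}+\eps_{j+1}+(k+1)\eta\le\eps_j$, we get $\mu*F(t_j+\eps_j)\ge p\,\delta_{j+1}M^k/3$. This is the lower bound of the lemma. With \eqref{psi2}, it gives the last part of \eqref{ind}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}(b)}

Consider an unmarked vertex with $l$ children. Its distance to the nearest marked descendant exceeds $t$ with probability $(1-\mu*F(t))^l$. We have $n_j=m_j^{1+o(1)}/\pi_j$ and $n_j'=m_j^{1/2+o(1)}/\pi_j$. So Lemma \ref{stair} gives the following with probability $1-o(1)$.
\begin{itemize}
\item If $\sigma=\frac12$, this distance lies in $[t_j,t_j+\eps_j]$ both for $l=n_j$ and for $l=n_j'$.
\item If $\sigma=0$, it is at most $t_j+\eps_j$ for $l=n_j$, and at least $t_j+1$ for $l=n_j'$.
\end{itemize}
Let $E$ be the event that the root has exactly three children, unmarked, and that these have $n_j,n_j',n_j'$ children. Mark only non-root vertices of $T$. Given $E$, the nearest marked vertex descends from the child with $n_j$ children with probability $\frac13+o(1)$ if $\sigma=\frac12$. If $\sigma=0$, this probability is $1-o(1)$, because any two weights differ by at most $0.6$. Fix $j$ such that the two probabilities are below $0.4$ and above $0.9$ for all $J>j$.

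Take $n-1$ deterministic degrees whose empirical distribution and mean converge to those of $\cD$. Add one vertex, the \emph{hub}, that carries a proportion $\delta_J+o(1)$ of all half-edges and makes their number even. For fixed $(J,\sigma)$ and $n\to\infty$, the explorations from $o_n$ and $u_n$, stopped at the hub, converge to independent marked copies of $T$, stopped at the marks.

Since $D\ge3$, both copies contain a mark almost surely. So the distances from $o_n$ and $u_n$ to the hub are tight, while the least weight of a path between them that avoids the hub tends to infinity. Whp the geodesic therefore begins with the geodesic from $o_n$ to the hub. Condition on $o_n$ having degree $3$ and neighbours of degrees $n_j+1,n_j'+1,n_j'+1$. For large $n$, the edge to the first neighbour is red with probability below $0.4$ if $\sigma=\frac12$, and above $0.9$ if $\sigma=0$.

Finally, let $(J,\sigma)$ depend on $n$ and be constant on consecutive blocks of values of $n$, with $J\to\infty$ and $\sigma$ alternating. Make each block so long that the relevant inequality holds at its end. The hub then has degree $o(n)$, so we obtain a configuration network with asymptotic degree distribution $\cD$. The conditioning event has positive limiting probability, but the conditional probability of a red edge oscillates. Hence $\cG_n|_{\le2}$ does not converge. \qed

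\begin{thebibliography}{99}\small
\bibitem{AK} E. Adriaans and J. Komj\'athy. Weighted distances in scale-free configuration models. \emph{J. Stat. Phys.} 173 (2018). arXiv:1709.09481.
\bibitem{AB} D. Aldous and A. Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Ann. Appl. Probab.} 15 (2005).
\bibitem{ABM} G. Alsmeyer, J. D. Biggins and M. Meiners. The functional equation of the smoothing transform. \emph{Ann. Probab.} 40 (2012), 2069--2105.
\bibitem{BaR} A. D. Barbour and G. Reinert. Approximating the epidemic curve. \emph{Electron. J. Probab.} 18 (2013).
\bibitem{BHK1} E. Baroni, R. van der Hofstad and J. Komj\'athy. Nonuniversality of weighted random graphs with infinite variance degree. \emph{J. Appl. Probab.} 54 (2017).
\bibitem{BHK2} E. Baroni, R. van der Hofstad and J. Komj\'athy. Tight fluctuations of weight-distances in random graphs with infinite-variance degrees. \emph{J. Stat. Phys.} 174 (2019). arXiv:1609.07269.
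\bibitem{BGHK} S. Bhamidi, J. Goodman, R. van der Hofstad and J. Komj\'athy. Degree distribution of shortest path trees and bias of network sampling algorithms. \emph{Ann. Appl. Probab.} 25 (2015).
\bibitem{BHH} S. Bhamidi, R. van der Hofstad and G. Hooghiemstra. Universality for first passage percolation on sparse random graphs. \emph{Ann. Probab.} 45 (2017). arXiv:1210.6839.
\bibitem{BhHK} S. Bhamidi, R. van der Hofstad and J. Komj\'athy. The front of the epidemic spread and first passage percolation. \emph{J. Appl. Probab.} 51A (2014). arXiv:1401.0914.
\bibitem{BK} J. D. Biggins and A. E. Kyprianou. Seneta--Heyde norming in the branching random walk. \emph{Ann. Probab.} 25 (1997).
\bibitem{BR} B. Bollob\'as and O. Riordan. An old approach to the giant component problem. \emph{J. Combin. Theory Ser. B} 113 (2015). arXiv:1209.3691.
\bibitem{CD} G. Choquet and J. Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250 (1960).
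\bibitem{DMM} S. Dereich, C. M\"onch and P. M\"orters. Typical distances in ultrasmall random networks. \emph{Adv. in Appl. Probab.} 44 (2012).
\bibitem{DO} S. Dereich and M. Ortgiese. Local neighbourhoods for first-passage percolation on the configuration model. \emph{J. Stat. Phys.} 173 (2018). arXiv:1711.06479.
\bibitem{HW} J. M. Hammersley and D. J. A. Welsh. First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In \emph{Bernoulli 1713, Bayes 1763, Laplace 1813}, Springer, 1965, 61--110.
\bibitem{HHZ} R. van der Hofstad, G. Hooghiemstra and D. Znamenski. Distances in random graphs with finite mean and infinite variance degrees. \emph{Electron. J. Probab.} 12 (2007).
\bibitem{RN} H. Reittu and I. Norros. On the power-law random graph model of massive data networks. \emph{Performance Evaluation} 55 (2004).
\end{thebibliography}

\end{document}
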